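\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[scale=.7]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\Kfs}{K^{\mathrm{fs}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
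\newtheorem{rema}[theo]{Remark}

\title[Microwave instability of stored electron beams]{Microwave instability and time-periodic solutions of the Vlasov-Fokker-Planck equation for stored electron beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the self-consistent Vlasov-Fokker-Planck equation for an electron bunch in a storage ring at high beam current. We consider a class of dissipative wakefields which contains all resonators and, with the sign used in the mathematical literature, the free space wakefield. We prove that every steady state is linearly and nonlinearly unstable once the current exceeds a threshold. This holds for every damping rate, and for short range wakefields the threshold has the form of the Keil-Schnell-Boussard criterion. The proof compares the linearized equation with a self-adjoint problem through Kahan's inequality, and uses a force balance to show that steady states are locally flat. For long bunches, we then prove that the branch of Haissinski solutions loses its stability through a Hopf bifurcation, which produces time-periodic solutions. No spectral assumption is made.

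\medskip
\noindent\textsc{Keywords: } Vlasov-Fokker-Planck; Microwave instability; Haissinski solutions; Wakefield; Hopf bifurcation.

\medskip
\noindent\textsc{Mathematics Subject Classification (2020): 35Q83; 35Q84; 35B35; 35B32; 35B10.}
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
We are concerned with the high current regime of the Vlasov-Fokker-Planck (VFP) equation for the longitudinal motion of an electron bunch in a storage ring,
\begin{equation}\label{eq:VFP}
\left\{
\begin{array}{l}
\pa_t f+v\pa_xf+(F_f-\alpha x)\pa_vf=2\nu\pa_v(vf+\theta\pa_vf),\\[.5em]
F_f=-I\,K'\ast\rho_f,\qquad \rho_f=\displaystyle\int_\RR f\,\dd v.
\end{array}
\right.
\end{equation}
The unknown $f(t,x,v)\geq0$ is the density of particles with relative position $x\in\RR$ and energy deviation $v\in\RR$. Its mass $\cM$ is conserved. The positive parameters $\alpha,\nu,\theta$ and $I$ measure the focusing, the radiation damping, the energy spread and the beam current. Particles interact through their wakefield, whose potential $K\in W^{1,\infty}(\RR)$ is not even. The Fourier transform
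\[
Z(k)=\int_\RR e^{-ikx}K'(x)\,\dd x=ik\widehat K(k)
\]
is the \emph{impedance}. There are two standard examples. The first is the free space wakefield of Murphy, Krinsky and Gluckstern \cite{MKG},
\begin{equation}\label{eq:Kfs}
\Kfs(\sinh u)=2\,\frac{\cosh(5u/3)-\cosh u}{\sinh 2u}\quad(u>0),\qquad \Kfs(x)=0\quad(x\leq0).
\end{equation}
The second is the resonator, which up to a reflection is the solution of
\begin{equation}\label{eq:res}
K''+2bK'+k_r^2K=\delta_0,\qquad K(x)=0\quad (x\leq0),\qquad b,k_r>0.
\end{equation}

At low current the bunch relaxes to a steady state, called a Haissinski solution \cite{Hai}. Above a threshold, experiments and simulations show instead that it develops fine structures and oscillates. This \emph{microwave} or \emph{microbunching instability} limits the performance of storage rings, and predicting it is the main use of \eqref{eq:VFP} in accelerator physics. The classical estimate of the threshold is Boussard's heuristic \cite{Bou}, which inserts the peak current of the bunch in the Keil-Schnell criterion for a homogeneous beam \cite{KS}. More accurate predictions come from truncated mode expansions and numerical computations \cite{Sac,OY,WSVE,BCS,Cai}.

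The mathematical study of \eqref{eq:VFP} was undertaken by Cesbron and Herda \cite{CH}. They proved global well-posedness and existence of Haissinski solutions at any current, and uniqueness and local stability at small current. They left open the instabilities and limit cycles of the strongly nonlinear regime. Monmarch\'e \cite{Mon} obtained global convergence for small Lipschitz forces. Gervais and Herda \cite{GH} proved local stability for large and singular kernels, provided that the odd part and the attractive part are small. To our knowledge, neither an unstable steady state nor a periodic solution has been shown to exist for \eqref{eq:Kfs} or \eqref{eq:res}.

Hopf bifurcations are known for other mean field equations, such as spiking neuron models \cite{CTV} and non-reciprocal aggregation-diffusion systems on the torus \cite{GN}. These results rest on hypotheses on the spectrum, which can be checked when the steady state is explicit. Here the steady states at high current are not explicit and are not known to be unique. The linearized operator is not normal, so growth of local wave packets does not imply the existence of an unstable eigenvalue. Finally, a proof that \emph{all} steady states are unstable has to use the asymmetry of $K$, because for even kernels the minimizers of the free energy have no growing mode.

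\subsection*{Main results}
We make the following assumptions.
\begin{itemize}
\item[(K1)] $K\in W^{1,\infty}(\RR)$ vanishes at infinity, $K'\in L^1(\RR)$, and $K''=J\delta_0+\kappa$, where $J>0$ and $\kappa$ is piecewise continuous with $|\kappa(x)|\lesssim(1+|x|)^{-1-s}$ for some $s>0$.
\item[(K2)] $\Re Z(k)\neq0$ for all $k\neq0$.
\item[(K3)] There is $a\in[0,1)$ such that $|\widehat K(k)|\lesssim|k|^{-a}$ near $k=0$.
\end{itemize}
For the construction of periodic solutions we also assume, with the same $a$,
\begin{itemize}
\item[(K4)] $\Re\widehat K(k)\gtrsim|k|^{-a}$ near $k=0$.
\end{itemize}
Assumption (K2) says that the wakefield is dissipative at every frequency. No condition is put on the support of $K$. The strength of the nonlinearity is measured by
\begin{equation}\label{eq:S}
S=\left[\frac{\alpha}{\theta}\Big(\frac{I\cM}{\theta}\Big)^{2-a}\right]^{\frac1{3-a}}.
\end{equation}
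A steady state is any non-negative, integrable, time-independent solution. Its \emph{eigenvalues} are those of the linearized operator on perturbations with zero mass (see Section~\ref{sec:setting}), counted with algebraic multiplicity.

Our first result is that no steady state is stable at high current.

\begin{theo}[Microwave instability]\label{theo:inst}
Assume (K1)--(K3) and let $n\geq1$, $R>0$. There are $S_*=S_*(K,R,n)$ and $c=c(K,R)>0$ with the following property. If $\alpha/\theta\leq R$, $\nu/\sqrt\theta\leq R$ and
\begin{equation}\label{eq:crit}
S\geq S_*,
\end{equation}
then every steady state $f^\infty$ of \eqref{eq:VFP} with mass $\cM$ has at least $n$ eigenvalues such that
\[
\Re\lambda\geq c\sqrt{\theta S}.
\]
Moreover $f^\infty$ is nonlinearly unstable: there are $\eta>0$ and $h^*\in\mathcal C_c^\infty(\RR^2)$ with zero mass such that, for all small $\eps>0$, the solution with initial data $f^\infty+\eps h^*\geq0$ satisfies $\|f(t)-f^\infty\|_{L^1}\geq\eta$ at some time $t=O(|\log\eps|)$.
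\end{theo}

Since $R$ is arbitrary, the theorem applies to any $\alpha,\nu,\theta,\cM$ and all large $I$. When $a=0$, condition \eqref{eq:crit} reads $I\cM/\ell_0\geq C\theta$, where $\ell_0=\sqrt{\theta/\alpha}$ is the natural bunch length. It compares the peak current with the squared energy spread, as does the Keil-Schnell-Boussard criterion.

The proof, completed in Section~\ref{sec:proof1}, has two ingredients. First, despite the Fokker-Planck term, the linear response of the bunch is a Stieltjes function of $\lambda^2$. This extends to $\nu>0$ the self-adjoint structure found by Antonov \cite{Ant} in stellar dynamics, and it lets us use Kahan's inequality for nearly Hermitian matrices \cite{Kah}. Second, in a steady state the radiation reaction is balanced by the focusing force, which is comparatively weak. By (K2) the density must then be locally flat, and a flat dense bunch supports many unstable test functions.

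Our second result describes the loss of stability for bunches that are long compared with the length scale of $K$.

\begin{theo}[Time-periodic solutions]\label{theo:hopf}
Assume (K1)--(K4) and let $R>0$. There is $\alpha_0=\alpha_0(K,R)>0$ such that, if $\alpha/\theta\leq\alpha_0$ and $\nu/\sqrt\theta\leq R$, there are $0<I_c<I_1$ and a real-analytic branch $(f_I^\infty)_{0\leq I\leq I_1}$ of steady states with mass $\cM$ with the following properties.
\begin{enumerate}
\item[(i)] Zero is never an eigenvalue of $f^\infty_I$. For all but finitely many $I<I_c$, all eigenvalues have negative real part. For $I>I_c$ close to $I_c$, the state $f^\infty_I$ is linearly and nonlinearly unstable. At $I=I_c$ one has $S\leq S_*(K,R,1)$.
\item[(ii)] There are eigenvalues $\pm i\omega_c\neq0$ of $f^\infty_{I_c}$ and sequences $I_j\to I_c$, $\omega_j\to\omega_c$ such that \eqref{eq:VFP} with current $I_j$ has a smooth, non-negative, non-stationary solution $f_j$ with mass $\cM$ and
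\[
f_j(t+2\pi/\omega_j)=f_j(t),\qquad\sup_{t\in\RR}\|f_j(t)-f^\infty_{I_c}\|_{L^1}\to0.
\]
\end{enumerate}
\end{theo}

The main step of the proof, completed in Section~\ref{sec:proof2}, is to show that the branch has no fold before it reaches the range of Theorem~\ref{theo:inst}. For this we borrow Popov's multiplier \cite{Pop} from control theory. Multiple, resonant or tangential crossings are then handled by a topological argument, in the spirit of \cite{AY,Ize}. When $a=0$, the value of $S$ at $I_c$ is also bounded below independently of $\alpha$ (Remark~\ref{rem:sharp}). At fixed $\nu$ and $\theta$, the scaling of \eqref{eq:crit} with the bunch length is then optimal.

Finally, we check the assumptions on the physical kernels.

\begin{cor}\label{cor:wake}
Theorems~\ref{theo:inst} and~\ref{theo:hopf} apply to $\Kfs$ with $a=2/3$, and to every finite positive combination of resonators \eqref{eq:res} with $a=0$. As $I\to\infty$, every steady state has a growth rate $\gtrsim I^{2/7}$ in the first case and $\gtrsim I^{1/3}$ in the second.
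\end{cor}

The length scale of $\Kfs$ is the bending radius divided by the cube of the Lorentz factor, so for this kernel long bunches are the physical case.

Let us state what is not proved. The sign $J>0$ is essential to our argument, whose mechanism is the negative mass effect \cite{NSS}. Reversing the slippage factor of the ring changes $K$ into $-K$. For a wakefield that trails its source and takes energy from the beam, $J>0$ corresponds to the usual positive slippage factor. For one that runs ahead of its source, as synchrotron radiation does, the same energy balance associates $J>0$ with a negative slippage factor. We take $\Kfs$ with the sign of \cite{CH,GH} and make no claim about $-\Kfs$. We do not expect \eqref{eq:crit} to be sharp when $a>0$, and we do not determine the stability of the periodic solutions.

\subsection*{Outline}
Section~\ref{sec:lin} gives an instability criterion for a given steady state. In Section~\ref{sec:inst} we verify it at high current and prove Theorem~\ref{theo:inst}. Theorem~\ref{theo:hopf} is proved in Section~\ref{sec:hopf} and Corollary~\ref{cor:wake} in Section~\ref{sec:wake}.

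\section{The linearized equation}\label{sec:lin}

\subsection{Functional setting}\label{sec:setting}
Rescaling $t$, $v$ and $f$ reduces \eqref{eq:VFP} to the case $\theta=\cM=1$. It replaces $(\alpha,\nu,I)$ by $(\alpha/\theta,\nu/\sqrt\theta,I\cM/\theta)$ and divides eigenvalues by $\sqrt\theta$. The reflection $(x,v)\mapsto(-x,-v)$ preserves our assumptions and changes the sign of the even continuous function $\Re Z$. We therefore assume from now on that
\[
\theta=\cM=1,\qquad \Re Z(k)>0\quad(k\neq0),
\]
and we write $\gamma=2\nu$. Note that (K1) and (K3) give
\begin{equation}\label{eq:Kfacts}
\int_\RR\kappa=-J,\qquad|\widehat K(k)|\lesssim|k|^{-a}(1+|k|)^{a-2}.
\end{equation}

Let $\cL_0$ be the generator of \eqref{eq:VFP} for $I=0$, let $M_0$ be its Gaussian steady state and let $G(t)=e^{t\cL_0}$. Set $\cX=L^2(M_0^{-1}\dd x\dd v)\subset L^1$, and denote by $\cX_0$ the subspace of zero mass. We recall some standard facts on the Ornstein-Uhlenbeck semigroup $G$.

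On the Hermite functions of degree $j$, $G(t)$ acts as the $j$-th symmetric power of a $2\times2$ matrix, whose norm is less than $1$ for $t>0$. Hence $G(t)$ is compact on $\cX$ and decays exponentially on $\cX_0$. Moreover $\cL_0$ has compact resolvent, and $\mathcal C_c^\infty$ is a core. Differentiating the Gaussian kernel of $G$ (see \cite[Section 2.1]{CH}) gives $|\pa_vG(t)^\top\varphi|^2\lesssim t^{-1}G(t)^\top|\varphi|^2$ for the transposed semigroup and $t\leq1$. By duality,
\begin{equation}\label{eq:Gdv}
\|G(t)\pa_v\|_{L^1\to L^1}\lesssim 1+t^{-1/2},\qquad\|G(t)\pa_v\|_{\cX\to\cX_0}\lesssim t^{-1/2}e^{-ct}.
\end{equation}
Finally, the identity
\begin{equation}\label{eq:energy}
-\Re\langle\cL_0h,h\rangle_\cX=\gamma\|M_0\pa_v(h/M_0)\|_\cX^2=\gamma\big(\|\pa_vh\|_\cX^2-\|h\|_\cX^2\big)
\end{equation}
shows that $\pa_v$ is $\cL_0$-bounded with relative bound zero.

Solutions are understood in the mild sense, through the Duhamel formula for $G$. By \cite[Theorem 1.1 and Section 2.2]{CH}, equation \eqref{eq:VFP} has a unique global solution for non-negative $L^1$ data. This solution is non-negative, conserves mass, and is smooth for $t>0$. The linear equation with a given bounded force $F(t,x)$ in place of $F_f$ is also well-posed in $L^1$, and its propagator preserves mass and non-negativity.

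\begin{lem}\label{lem:sign}
Let $U$ be the propagator, over a time interval of positive length, of the linear equation with a bounded force. If $f\in L^1$ is real and $Uf=f$, then $f\geq0$ or $f\leq0$.
\end{lem}
\begin{proof}
By Girsanov's theorem, the law of the associated Langevin process is equivalent to that of the process with $F=0$. Thus $U$ maps non-zero non-negative functions to functions that are positive almost everywhere. Now $f_\pm\leq Uf_\pm$ and both sides have the same mass, so $f_\pm=Uf_\pm$. Since $f_+f_-=0$, one of them vanishes.
\end{proof}

Apply the lemma to the difference between a steady state and the Gibbs density of its own force field. This shows that every steady state is a Haissinski solution,
\begin{equation}\label{eq:hai}
f^\infty=\sigma(x)M(v),\qquad\sigma=e^{-V},\qquad V=\frac{\alpha x^2}2+K\ast\vr+\text{const},\qquad\vr:=I\sigma,
\end{equation}
where $M$ is the standard Gaussian and $\int\sigma=1$. By a bootstrap, $V$ is smooth, with bounded derivatives of order two and higher, and
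\begin{equation}\label{eq:V2}
V''=\alpha+J\vr+\kappa\ast\vr.
\end{equation}
The linearized operator at $f^\infty$ is
\begin{equation}\label{eq:L}
\cL h=\cL_0h+\pa_v(Bh),\qquad Bh=(K'\ast\vr)h+I(K'\ast\rho_h)f^\infty.
\end{equation}
It is closed on $D(\cL_0)$, has compact resolvent and takes values in $\cX_0$. The eigenvalues of $f^\infty$ are by definition those of the restriction of $\cL$ to $\cX_0$.

Since $f^\infty/M_0$ is bounded above and below, the substitution $h=f^\infty g$ identifies $\cX$ with $\cH=L^2(\vr M\dd x\dd v)$. We regard $L^2(\vr)$ as a subspace of $\cH$. In both spaces the norm is $\|\cdot\|$ and the scalar product $\langle\cdot,\cdot\rangle$ is linear in its first argument. Define
\[
T=v\pa_x-V'\pa_v,\qquad P=T+\gamma\pa_v^*\pa_v,\qquad\Pi g=\int gM\dd v,\qquad\Phi g=K'\ast(\vr\Pi g),
\]
and the isometry $E:L^2(\vr)\to\cH$, $E\xi=v\xi(x)$. In the variable $g$,
\[
\cL=-P-E\Phi.
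\]
The operator $-P$ is again a perturbation of $\cL_0$ with relative bound zero. So $P$ is maximal accretive with compact resolvent and core $\mathcal C_c^\infty$, and $\Re\langle Pg,g\rangle=\gamma\|\pa_vg\|^2$. If $\cR g(x,v)=g(x,-v)$, then $P^*=\cR P\cR$. We denote by $g_e$ and $g_o$ the even and odd parts of $g$ in $v$. The Gaussian Poincar\'e inequality gives $\|E^*g\|\leq\|g_o\|\leq\|\pa_vg\|$.

\subsection{The response operator}
Let $W\xi=K''\ast(\vr\xi)=J\vr\xi+\kappa\ast(\vr\xi)$. This operator is bounded on $L^2(\vr)$, with $\|W\|\leq(J+\|\kappa\|_{L^1})\|\vr\|_{L^\infty}$. If $(\lambda+P)g$ lies in the range of $E$, testing against functions of $x$ gives the continuity equation
\begin{equation}\label{eq:cont}
\lambda\vr\Pi g+(\vr E^*g)'=0,\qquad\text{hence}\qquad\lambda\Phi g=-WE^*g.
\end{equation}
For $\Re\lambda>0$ we set $z=\lambda^2\in\CC\setminus(-\infty,0]$ and define the compact operator
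\[
m(z)=\lambda^{-1}E^*(\lambda+P)^{-1}E\quad\text{on }L^2(\vr).
\]
By \eqref{eq:cont},
\begin{equation}\label{eq:BS}
\lambda-\cL=\big(\Id+E\Phi(\lambda+P)^{-1}\big)(\lambda+P),\qquad\Id+\Phi(\lambda+P)^{-1}E=\Id-Wm(z).
\end{equation}

We use the Gohberg-Sigal multiplicity of the points where a holomorphic Fredholm family is not invertible \cite[Section XI.9]{GGK}. It is unchanged by invertible holomorphic factors, and it is the same for $\Id+XY$ and $\Id+YX$. The total multiplicity inside a contour on which the family is invertible is stable under small perturbations (Rouch\'e's theorem). By \eqref{eq:BS}, the eigenvalues with $\Re\lambda>0$ correspond, with multiplicities, to the points $z$ where $\Id-Wm(z)$ is not invertible.

\begin{lem}\label{lem:m}
Let $b\in L^2(\vr)$. Then $\Im\langle m(z)b,b\rangle\leq0$ if $\Im z>0$, and $0\leq\langle m(z)b,b\rangle\leq\|b\|^2/z$ if $z>0$. Moreover, for $z>0$ and $\xi\in\mathcal C_c^\infty(\RR)$,
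\begin{equation}\label{eq:var}
|\langle b,\xi\rangle|^2\leq q_z(\xi)\,\langle m(z)b,b\rangle,\qquad q_z(\xi)=\int_\RR\Big((z+\gamma\sqrt z+V'')|\xi|^2+3|\xi'|^2\Big)\vr\,\dd x.
\end{equation}
\end{lem}
\begin{proof}
Let $(\lambda+P)g=Eb$, $D=\gamma\|\pa_vg\|^2$ and $y=\langle Eb,g\rangle$. Pairing the equation with $g$ gives $\Re y=\Re\lambda\,\|g\|^2+D$. Now pair it with $\cR g$. Since $\cR P$ is symmetric and $\cR Eb=-Eb$, we get $-\Im y=\Im\lambda\,(\|g_e\|^2-\|g_o\|^2)$. Therefore
\[
\langle m(z)b,b\rangle=\frac{\bar y}{\lambda}=\|g_e\|^2+\frac{\bar\lambda}{\lambda}\|g_o\|^2+\frac D\lambda.
\]
Together with $\|(\lambda+P)^{-1}\|\leq1/\Re\lambda$, this proves the first two claims.

For $\lambda>0$ the same identity gives $\langle m(z)b,b\rangle\geq\|g_e\|^2+(1+\gamma/\lambda)\|g_o\|^2$. On the other hand,
\[
\langle b,\xi\rangle=\langle g,(\lambda+P^*)E\xi\rangle=(\lambda+\gamma)\langle g_o,E\xi\rangle-\langle g_e,TE\xi\rangle.
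\]
By the Cauchy-Schwarz inequality,
\[
|\langle b,\xi\rangle|^2\leq\big(\lambda(\lambda+\gamma)\|\xi\|^2+\|TE\xi\|^2\big)\langle m(z)b,b\rangle.
\]
Since $TE\xi=v^2\xi'-V'\xi$, an integration by parts gives $\|TE\xi\|^2=\int(3|\xi'|^2+V''|\xi|^2)\vr$.
\end{proof}

We will also need a bound on the eigenvalues in the closed right half-plane.

\begin{lem}\label{lem:bound}
Every eigenvalue with $\Re\lambda\geq0$ satisfies $|\lambda|\leq\|W\|/\gamma$.
\end{lem}
\begin{proof}
Let $\lambda\neq0$ and $(\lambda+P)g=-E\Phi g$ with $g\neq0$. By \eqref{eq:cont},
\[
\gamma\|\pa_vg\|^2\leq-\Re\langle\Phi g,E^*g\rangle\leq|\lambda|^{-1}\|W\|\,\|\pa_vg\|^2.
\]
If $\pa_vg$ vanished, \eqref{eq:cont} would give $g=\Pi g=0$.
\end{proof}

\subsection{An instability criterion}
The next proposition turns local test functions into eigenvalues. Its last step is Kahan's argument \cite{Kah}; see \cite{Han} for related inequalities for operators.

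\begin{prop}\label{prop:crit}
Let $\xi_1,\dots,\xi_d\in\mathcal C_c^\infty(\RR)$ be real functions with disjoint supports, and let $z_1\geq\dots\geq z_d>0$ satisfy
\begin{equation}\label{eq:test}
\int_\RR\Big((z_j+\gamma\sqrt{z_j}+\alpha+\kappa\ast\vr)\,\xi_j^2+3(\xi_j')^2\Big)\vr\,\dd x<0,\qquad 1\leq j\leq d.
\end{equation}
Let $\eta>0$. If $f^\infty$ has at most $n$ eigenvalues with $\Re\lambda\geq\sqrt\eta$, then
\begin{equation}\label{eq:kahan}
\sum_{j>n}(z_j-\eta)_+^2\leq2\iint_{\RR^2}\kappa(x-y)^2\vr(x)\vr(y)\,\dd x\dd y.
\end{equation}
\end{prop}
\begin{proof}
\noindent\emph{Step 1: Reduction to matrices.}\\
A holomorphic function on $\CC\setminus(-\infty,0]$ which is non-negative on $(0,\infty)$ and has non-positive imaginary part on the upper half-plane equals $c+\int_{[0,\infty)}(z+t)^{-1}\dd\mu(t)$, with $c\geq0$ and a unique measure $\mu\geq0$ \cite[Chapter 7]{SSV}. By Lemma~\ref{lem:m}, this applies to $\langle m(z)b,b\rangle$, with $c=0$ and total mass at most $\|b\|^2$. By polarization, any finite-dimensional compression of $m$ equals $\int(z+t)^{-1}\dd\Sigma(t)$ for a non-negative matrix-valued measure $\Sigma$ of total mass at most $\Id$.

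Since $m(z)$ is compact, its compressions along an orthonormal basis converge to it in norm, locally uniformly in $z$. Approximate each $\Sigma$ by finitely supported measures $\sum_i\Sigma_i\delta_{t_i}$ with $\sum_i\Sigma_i\leq\Id$. In this way $m$ is a locally uniform norm limit of functions
\[
\widetilde m(z)=\mathsf C^*(z+\mathsf H)^{-1}\mathsf C,
\]
where $\mathsf H=\bigoplus_it_i\,\Id$ is a non-negative matrix and $\mathsf Cb=(\Sigma_i^{1/2}b)_i$ is a contraction from $L^2(\vr)$ to a finite-dimensional space. Set
\[
\mathsf A_0=-\mathsf H+\mathsf CJ\vr\,\mathsf C^*,\qquad\mathsf A=-\mathsf H+\mathsf CW\mathsf C^*=\mathsf A_0+\mathsf B.
\]
Then $\mathsf A_0$ is Hermitian and $\|\mathsf B\|_{\mathrm{HS}}^2\leq\iint\kappa(x-y)^2\vr(x)\vr(y)\dd x\dd y$. Let $\mu_1\geq\mu_2\geq\dots$ be the eigenvalues of $\mathsf A_0$, and let $\zeta_1,\zeta_2,\dots$ be those of $\mathsf A$, ordered by decreasing real part. One has
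\[
\det(z-\mathsf A)=\det(z+\mathsf H)\det(\Id-W\widetilde m(z)).
\]
The zeros with $\Re z>0$ satisfy $|z|\leq\|W\|$, because $\|\widetilde m(z)\|\leq1/|z|$ there. Also, $\Re\lambda^2\geq\eta$ and $\Re\lambda>0$ imply $\Re\lambda\geq\sqrt\eta$. Apply Rouch\'e's theorem on $\{\Re z>\eta',\,|z|<\|W\|+1\}$, with $\eta'<\eta$ close to $\eta$. For $\widetilde m$ close to $m$ we obtain
\begin{equation}\label{eq:zeta}
\Re\zeta_j<\eta\quad\text{for }j>n.
\end{equation}

\noindent\emph{Step 2: The Hermitian problem.}\\
Fix $j\leq d$, let $\xi\neq0$ lie in the span of $\xi_1,\dots,\xi_j$, and put $u=(J\vr)^{1/2}\xi$. By \eqref{eq:V2}, \eqref{eq:test} and the disjointness of the supports, $q_{z_j}(\xi)<\|u\|^2$. Taking $b=J\vr\xi$ in \eqref{eq:var} gives
\[
\big\langle(J\vr)^{1/2}m(z_j)(J\vr)^{1/2}u,u\big\rangle>\|u\|^2.
\]
So $(J\vr)^{1/2}m(z_j)(J\vr)^{1/2}$ has at least $j$ eigenvalues larger than $1$. The same holds with $\widetilde m$ in place of $m$ if they are close, and therefore for $(z_j+\mathsf H)^{-1/2}\mathsf CJ\vr\,\mathsf C^*(z_j+\mathsf H)^{-1/2}$. This means that
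\begin{equation}\label{eq:mu}
\mu_j>z_j\quad\text{for }j\leq d.
\end{equation}

\noindent\emph{Step 3: Comparison.}\\
Take an orthonormal basis in which $\mathsf A$ is upper triangular, and let $\mathsf D=\operatorname{diag}(\Re\zeta_j)$ be the real part of its diagonal. The Hermitian matrix $\mathsf A_0-\mathsf D$ has entries $-\mathsf B_{ij}$ below the diagonal and $-\Re\mathsf B_{ii}$ on it. By the Hoffman-Wielandt inequality,
\[
\sum_j(\mu_j-\Re\zeta_j)^2\leq\|\mathsf A_0-\mathsf D\|^2_{\mathrm{HS}}\leq2\|\mathsf B\|_{\mathrm{HS}}^2.
\]
With \eqref{eq:zeta} and \eqref{eq:mu}, this proves \eqref{eq:kahan}.
\end{proof}

\section{Instability at high current}\label{sec:inst}
In this section $f^\infty$ is an arbitrary steady state, $\alpha,\nu\leq R$ and $S\geq1$. In the first two subsections, implicit constants depend only on $K$ and $R$, and $o(\cdot)$ refers to the limit $S\to\infty$, uniformly in $\alpha$, $\nu$ and $f^\infty$.

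\subsection{Flatness of Haissinski solutions}
We introduce
\[
Q=\iint_{|x-y|\leq1}\vr(x)\vr(y)\,\dd x\dd y,\qquad A=\frac QI,\qquad\cP=\int_\RR\vr\,K'\ast\vr\,\dd x=\frac1{2\pi}\int_\RR\Re Z\,|\widehat\vr|^2\dd k.
\]
The quantity $A$ is the typical size of local averages of $\vr$, and $\cP$ is the radiated power. If $\psi$ is supported in a unit interval, its autocorrelation is supported in $[-1,1]$ and bounded by $\|\psi\|_{L^2}^2$. Hence, for any $\psi$,
\begin{equation}\label{eq:star}
\|\psi\ast\vr\|_{L^2}\leq\|\psi\|_*\,Q^{1/2},\qquad\|\psi\|_*:=\sum_{j\in\ZZ}\|\psi\|_{L^2(j,j+1)}.
\end{equation}
Taking $\psi=e^{ijx}\mathbf 1_{[0,1]}$ gives $\int_{j-1}^{j+1}|\widehat\vr|^2\lesssim Q$ for all $j\in\ZZ$.

\begin{lem}\label{lem:power}
One has $A\gtrsim S$ and $\cP=o(Q)$.
\end{lem}
\begin{proof}
Let $L^2=\int x^2\sigma$ and $\ell=1+L$. Three quarters of the mass lie in $[-2L,2L]$. Covering this interval by unit intervals and using the Cauchy-Schwarz inequality gives $I^2\lesssim\ell Q$, that is
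\begin{equation}\label{eq:IA}
I\lesssim\ell A.
\end{equation}
Let $p$ be the centered Gaussian density with variance $L^2/4$. We have $\int p(\log p+V)\geq0=\int\sigma(\log\sigma+V)$ and $\int\sigma\log\sigma\geq-\frac12\log(2\pi eL^2)$. Hence
\[
\tfrac38\alpha L^2\leq\log2+\int(p-\sigma)\,K\ast\vr.
\]
By \eqref{eq:Kfacts} and $|\widehat\vr|\leq I$, splitting the last integral below at $|k|=1/\ell$,
\begin{gather*}
\Big|\int p\,K\ast\vr\Big|\lesssim I\int|\widehat K|e^{-L^2k^2/8}\dd k\lesssim I\ell^{a-1},\\
\Big|\int\sigma\,K\ast\vr\Big|\lesssim\frac1I\int|\widehat K||\widehat\vr|^2\dd k\lesssim I\ell^{a-1}+A\ell^a.
\end{gather*}
With \eqref{eq:IA} and $\alpha\leq R$, this yields $\alpha\ell^{2-a}\lesssim1+A$. Therefore
\[
S^{3-a}=\alpha I^{2-a}\lesssim A^{2-a}(1+A).
\]
Since $S\geq1$, we deduce that $A\gtrsim S$, and then that $\ell\lesssim(A/\alpha)^{1/(2-a)}$.

The total force on the bunch vanishes: $0=\int V'\vr=\alpha\int x\vr+\cP$. Thus $\cP\leq\alpha IL$, and
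\[
\frac{\cP}{Q}\leq\frac{\alpha\ell}{A}\lesssim\Big(\frac\alpha A\Big)^{\frac{1-a}{2-a}}\lesssim S^{-\frac{1-a}{2-a}}.\qedhere
\]
\end{proof}

Define the local average $\bar\vr=\frac12\mathbf 1_{[-1,1]}\ast\vr$. It satisfies
\begin{equation}\label{eq:bar}
\int\bar\vr=I,\qquad\int\bar\vr^2\geq\frac Q4,\qquad\|\bar\vr\|_{L^\infty}^2\leq Q.
\end{equation}
The next lemma says that $\vr$ cannot be distinguished from $\bar\vr$ at any fixed scale. It does not exclude oscillations at scales that shrink as $S\to\infty$, and we will not need to exclude them.

\begin{lem}\label{lem:flat}
For every fixed $\psi$ with $\|\psi\|_*<\infty$, one has $\|\psi\ast\vr-(\int\psi)\bar\vr\|_{L^2}^2=o(Q)$.
\end{lem}
\begin{proof}
Subtracting a multiple of $\mathbf 1_{[-1,1]}$, we may assume that $\int\psi=0$. If $\widehat\psi\in\mathcal C_c^\infty(\RR\setminus\{0\})$, then (K2) and Lemma~\ref{lem:power} give
\[
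\|\psi\ast\vr\|_{L^2}^2\leq\cP\max\frac{|\widehat\psi|^2}{\Re Z}=o(Q).
\]
By \eqref{eq:star}, it remains to show that such functions are dense for $\|\cdot\|_*$ among functions with zero integral. It suffices to approximate $\psi=\Psi'$ with $\Psi\in\mathcal C_c^\infty$. Let $\widehat\vartheta\in\mathcal C_c^\infty$ equal $1$ near $0$, and let $\vartheta_r=r^{-1}\vartheta(\cdot/r)$. As $r\to0$, one has $\psi\ast\vartheta_r\to\psi$ and $\|\psi\ast\vartheta_{1/r}\|_*\lesssim\|\Psi\|_*\|\vartheta_{1/r}'\|_{L^1}\to0$. So $\psi\ast(\vartheta_r-\vartheta_{1/r})$ is a suitable approximation.
\end{proof}

\subsection{Unstable eigenvalues}
By flatness, $\kappa\ast\vr$ is close to $-J\bar\vr$, which is large and negative. We can then fit any prescribed number of test functions in a unit interval, while the right-hand side of \eqref{eq:kahan} does not depend on this number.

\begin{prop}\label{prop:linear}
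Let $n\geq1$. If $S$ is large enough in terms of $K,R,n$, then $f^\infty$ has more than $n$ eigenvalues with $\Re\lambda\geq\sqrt{JA}/8$.
\end{prop}
\begin{proof}
Cutting $\RR$ into unit intervals and using the decay of $\kappa$, we find $C_\kappa$ such that
\[
\iint\kappa(x-y)^2\vr(x)\vr(y)\,\dd x\dd y\leq C_\kappa Q.
\]
For $\delta\in(0,1)$ let $\kappa_\delta(x)=\sup_{|x'-x|\leq\delta}\kappa(x')$. Then $\|\kappa_\delta\|_*<\infty$, and $\int\kappa_\delta\to-J$ as $\delta\to0$ by dominated convergence. Fix $\delta=\delta(K,n)$ such that
\begin{equation}\label{eq:delta}
\int\kappa_\delta\leq-\frac{3J}4,\qquad\frac{J^2}{64}\Big(\frac1{10\delta}-n\Big)>2C_\kappa.
\end{equation}
Fix an even function $\chi\in\mathcal C_c^\infty(-\delta/2,\delta/2)$ with $\int\chi^2=1$, and let $C_\chi=\int(\chi')^2$. Let $\Omega$ be the bounded set of points at which
\[
\bar\vr\geq\frac A8,\qquad\chi^2\ast\vr\geq\frac{\bar\vr}2,\qquad(\chi')^2\ast\vr\leq2C_\chi\bar\vr,\qquad\kappa_\delta\ast\vr\leq-\frac J2\bar\vr.
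\]
The integral of $\bar\vr^2$ over the set where the first condition fails is at most $AI/8=Q/8$. Where one of the other three fails, $\bar\vr$ is bounded by a fixed multiple of $|\psi\ast\vr-(\int\psi)\bar\vr|$, with $\psi=\chi^2$, $(\chi')^2$ or $\kappa_\delta$. So Lemma~\ref{lem:flat} and \eqref{eq:bar} give $\int_\Omega\bar\vr^2\geq Q/10$ for large $S$. By averaging, some translate of $\delta\ZZ$ meets $\Omega$ in points $y_1,\dots,y_d$ such that
\[
\sum_j\bar\vr(y_j)^2\geq\frac Q{10\delta}.
\]

Set $\xi_j=\chi(\cdot-y_j)$ and $z_j=J\bar\vr(y_j)/4$, numbered so that $z_j$ is non-increasing. The supports are disjoint, and $\kappa\ast\vr\leq\kappa_\delta\ast\vr(y_j)\leq-2z_j$ on the support of $\xi_j$. The left-hand side of \eqref{eq:test} is therefore at most
\[
\big(-z_j+\gamma\sqrt{z_j}+\alpha+12C_\chi\big)\int\xi_j^2\vr.
\]
This is negative for large $S$, since $z_j\geq JA/32\gtrsim S$. For $\eta=JA/64\leq z_j/2$, \eqref{eq:bar} and \eqref{eq:delta} give
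\[
\sum_{j>n}(z_j-\eta)_+^2\geq\frac{J^2}{64}\Big(\frac Q{10\delta}-nQ\Big)>2C_\kappa Q.
\]
So \eqref{eq:kahan} fails, and the claim follows from Proposition~\ref{prop:crit}.
\end{proof}

\subsection{Nonlinear instability}
The following argument is classical (compare \cite[Section 5.1]{Hen}). We give it because the initial data must be non-negative.

\begin{prop}\label{prop:nonlin}
A steady state with an eigenvalue of positive real part is nonlinearly unstable in the sense of Theorem~\ref{theo:inst}.
\end{prop}
\begin{proof}
All norms in this proof are those of $L^1$. The perturbation $h=f-f^\infty$ satisfies $\|h\|\leq2$ and
\begin{equation}\label{eq:duh}
h(t)=G(t)h(0)+\int_0^tG(t-s)\pa_v\big[Bh+I(K'\ast\rho_h)h\big](s)\,\dd s.
\end{equation}
Let $U(t)$ be the propagator of the linear part of \eqref{eq:duh} on $L^1$ functions with zero mass, and let $U=U(1)$. By \eqref{eq:Gdv} and the singular Gr\"onwall lemma,
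\begin{equation}\label{eq:quad}
\|h(1)-Uh(0)\|\lesssim\|h(0)\|^2.
\end{equation}

Let $U_0$ be the contraction semigroup with the frozen force $-K'\ast\vr$, and let $\mathcal Kh=I(K'\ast\rho_h)\pa_vf^\infty$. The operator $\mathcal K$ is compact on $L^1$, because $K'$ has bounded variation. Hence $U-U_0(1)=\int_0^1U_0(1-s)\mathcal KU(s)\dd s$ is compact. The spectrum of $U$ outside the closed unit disc thus consists of isolated eigenvalues of finite multiplicity, and by assumption its spectral radius $r$ is larger than $1$.

Let $p+1$ be the size of the largest Jordan block among eigenvalues of modulus $r$. Then $\|U^j\|\lesssim(1+j)^pr^j$. Moreover $\|U^jh^*\|\geq c(1+j)^pr^j$ for large $j$ whenever $h^*$ lies outside a certain proper closed subspace. We can therefore choose $h^*$ real and in $\mathcal C_c^\infty$, and then $f^\infty+\eps h^*\geq0$ for small $\eps$.

Put $u_j=\eps(1+j)^pr^j$, so that $u_i\leq r^{i-j}u_j$ for $i\leq j$. By \eqref{eq:quad} and induction, as long as $u_j$ is less than a small constant $\eta_0$, one has $\|h(j)\|\lesssim u_j$ and
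\[
\|h(j)-\eps U^jh^*\|\lesssim\sum_{i<j}(j-i)^pr^{j-i}u_i^2\lesssim u_j^2.
\]
The last such $j$ is of order $|\log\eps|$ and satisfies $u_j\geq\eta_0/(2^pr)$. At that time $\|h(j)\|\geq cu_j-Cu_j^2\geq cu_j/2$ if $\eta_0$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:inst}}\label{sec:proof1}
Proposition~\ref{prop:linear} and the bound $A\gtrsim S$ of Lemma~\ref{lem:power} give the eigenvalues. Proposition~\ref{prop:nonlin} gives the nonlinear instability. \qed

\section{Time-periodic solutions}\label{sec:hopf}
We now assume (K4) as well. Let $S_1=2S_*(K,R,1)$, and let $I_1$ be the current at which $S=S_1$. Since $a<1$,
\begin{equation}\label{eq:aI}
\alpha I_1=\big(\alpha^{1-a}S_1^{3-a}\big)^{\frac1{2-a}}\to0\quad\text{as }\alpha\to0.
\end{equation}

\subsection{The Haissinski branch}
By (K4), $\Re\widehat K\geq c_0|k|^{-a}$ for $0<|k|\leq k_0$, with $c_0,k_0>0$. Let $\Lambda>0$, to be chosen below. Since $\Re Z>0$ away from $0$ and $\widehat K$ vanishes at infinity, there is $\beta=\beta(K,\Lambda)>0$ such that
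\begin{equation}\label{eq:popov}
\Re\widehat K+\beta\Re Z\geq c_0|k|^{-a}\mathbf 1_{|k|\leq k_0}-\frac1{4\Lambda}\qquad(k\neq0).
\end{equation}
Set $\delta=1/(4\beta)$. We call a steady state \emph{admissible} if
\begin{equation}\label{eq:adm}
\|\vr\|_{L^\infty}\leq\Lambda,\qquad\|K'\ast\vr\|_{L^\infty}\leq\delta.
\end{equation}

\begin{lem}\label{lem:popov}
There are $\Lambda$ and $\alpha_0$, depending only on $K$ and $R$, such that for $\alpha\leq\alpha_0$ and $I\leq I_1$ every admissible steady state has the following properties.
\begin{enumerate}
\item[(a)] Both inequalities in \eqref{eq:adm} are strict.
\item[(b)] If $\psi\in L^1(\sigma)$, $\int\psi\sigma=0$ and $\psi+K\ast(\vr\psi)$ is constant, then $\psi=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The case $I=0$ is trivial, so let $I>0$.

\noindent\emph{Step 1: A multiplier inequality.}\\
Let $\psi$ be a real $\mathcal C^1$ function such that $\psi$ and $\psi'$ grow at most polynomially, and let $u=\vr\psi$. Integration by parts and Plancherel's theorem give
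\[
\int(\psi+K\ast u)(u-\beta u')=\int\Big(1+\frac\beta2V'\Big)\psi^2\vr+\frac1{2\pi}\int(\Re\widehat K+\beta\Re Z)|\widehat u|^2.
\]
By \eqref{eq:adm}, $|V'|\leq2\max(\delta,\alpha|x|)$ and $\int u^2\leq\Lambda\int\psi^2\vr$. With \eqref{eq:popov}, we obtain
\begin{equation}\label{eq:mult}
\frac12\int\psi^2\vr+\frac{c_0}{2\pi}\int_{|k|\leq k_0}\frac{|\widehat u|^2}{|k|^a}\leq\int(\psi+K\ast u)(u-\beta u')+\alpha\beta\int_{\alpha|x|>\delta}|x|\psi^2\vr.
\end{equation}
To control the last term, note that $\sigma\leq\sqrt\alpha\exp(2I\|K\|_{L^\infty}-\alpha x^2/2)$. By \eqref{eq:aI}, for $\alpha$ small in terms of $K,R,\Lambda$ we have $\alpha I\leq1$ and $2I\|K\|_{L^\infty}\leq\delta^2/(8\alpha)$, and then
\begin{equation}\label{eq:tail}
\int_{\alpha|x|>\delta}(1+|x|)^3\sigma\leq C\alpha^{-3/2}e^{-\delta^2/(8\alpha)}\leq\alpha^3.
\end{equation}

\noindent\emph{Step 2: Proof of (b).}\\
We may take $\psi$ real. Then $\psi=\int\sigma\,K\ast u-K\ast u$ is $\mathcal C^1$ with bounded derivative, and
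\[
\|\psi\|_{L^\infty}^2\leq4\|K\|^2_{L^\infty}I\int\psi^2\vr.
\]
The first term on the right of \eqref{eq:mult} vanishes. By \eqref{eq:tail}, the second is at most $4\beta\|K\|_{L^\infty}^2\alpha^2\int\psi^2\vr$. Hence $\psi=0$ for small $\alpha$.

\noindent\emph{Step 3: Proof of (a).}\\
Take $\psi=-V'$, so that $u=\vr'$ and $\psi+K\ast u=-\alpha x$. The first term on the right of \eqref{eq:mult} equals $\alpha I$. By \eqref{eq:tail}, the second is at most $\alpha I$ for small $\alpha$. Therefore
\[
\|\vr'\|_{L^2}^2\leq4\Lambda\alpha I,\qquad\int_{|k|\leq k_0}|k|^{2-a}|\widehat\vr|^2\leq\frac{4\pi}{c_0}\alpha I.
\]
We bound $\widehat\vr$ by $I$ on $|k|\leq S/I$, and we use the Cauchy-Schwarz inequality on $S/I<|k|\leq k_0$ and on $|k|>k_0$. Since $(I/S)^{1-a}\alpha I=S^2$, this gives
\begin{equation}\label{eq:sup}
2\pi\|\vr\|_{L^\infty}\leq\|\widehat\vr\|_{L^1}\leq C_1S+C_1(\Lambda\alpha I)^{1/2},
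\end{equation}
where $C_1$ depends only on $K$. We now fix $\Lambda=C_1S_1+1$. By \eqref{eq:aI}, $\|\widehat\vr\|_{L^1}\leq\Lambda$ for small $\alpha$, which proves the first strict inequality. For the second, any $k_1>0$ gives
\[
\|K'\ast\vr\|_{L^\infty}\leq\Lambda\sup_{|k|\leq k_1}|Z(k)|+C\|Z\|_{L^\infty}(\Lambda\alpha I/k_1)^{1/2}.
\]
Since $Z(0)=0$, the right-hand side is less than $\delta$ if we choose first $k_1$ and then $\alpha_0$ small.
\end{proof}

From now on $\alpha\leq\alpha_0\leq R$ and $\nu\leq R$ are fixed.

\begin{prop}\label{prop:branch}
There is a real-analytic branch of admissible steady states $f^\infty_I$, $0\leq I\leq I_1$. Zero is not an eigenvalue of any of them.
\end{prop}
\begin{proof}
Steady states are the fixed points of the map that sends $\sigma$ to the normalization of $e^{-\alpha x^2/2-IK\ast\sigma}$. This map is real-analytic in $(I,\sigma)\in\RR\times L^1$ and has a compact derivative in $\sigma$. Lemma~\ref{lem:popov}(b) says that $1$ is not an eigenvalue of this derivative at an admissible fixed point.

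The fixed points with $0\leq I\leq I_1$ and their first derivatives obey uniform Gaussian bounds, so they form a compact set in $[0,I_1]\times(L^1\cap L^\infty)$. The admissible ones form a closed subset, which is also open by Lemma~\ref{lem:popov}(a). By the implicit function theorem, this subset is a finite covering of $[0,I_1]$. It has one point above $I=0$, so it is an analytic graph.

Let $\cL g=0$, where $f^\infty_Ig$ has zero mass, and put $\varphi=K\ast(\vr\Pi g)$. Since $E\Phi g=P\varphi$, we have $P(g+\varphi)=0$. The kernel of $P$ consists of the constants. So $g$ depends only on $x$, and it vanishes by Lemma~\ref{lem:popov}(b).
\end{proof}

\subsection{Loss of stability}
Denote by $\cL_I$ and $B_I$ the operators \eqref{eq:L} along the branch, restricted to $\cX_0$. The $\cL_I$ form an analytic family of type (A) with compact resolvent \cite[Chapter VII]{Kat}. Define
\[
I_c=\inf\{I\in[0,I_1]:\ \cL_I\text{ has an eigenvalue with positive real part}\}.
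\]
By Theorem~\ref{theo:inst}, $S\leq S_*(K,R,1)$ at $I_c$. In particular $I_c<I_1$.

\begin{lem}\label{lem:cross}
The operator $\cL_I$ has an imaginary eigenvalue for only finitely many $I\in[0,I_1]$. Moreover $I_c>0$, and there is $\omega_c>0$ such that, for all $I>I_c$ close to $I_c$, one of the eigenvalues issued from $i\omega_c$ has positive real part.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:bound} and \eqref{eq:adm}, the eigenvalues with $\Re\lambda\geq0$ lie in a fixed disc centered at $0$. Let $\mathcal F$ be the set of $I$ for which two eigenvalues have sum zero. Such eigenvalues both lie in this disc. Near a given $I$, choose a larger circle in the resolvent set, and let $\lambda_i(I)$ be the eigenvalues inside it. The function $\prod_{i,j}(\lambda_i+\lambda_j)$ is analytic in $I$, and locally its zero set is $\mathcal F$. Since $0\notin\mathcal F$ and $[0,I_1]$ is connected, $\mathcal F$ is finite. The operator $\cL_I$ is real, so $\mathcal F$ contains every $I$ with an imaginary eigenvalue.

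Outside $\mathcal F$, the number of eigenvalues with positive real part is locally constant. It vanishes near $I=0$, so $I_c>0$. It vanishes at $I_c$, because instability is an open condition. It is positive on an interval to the right of $I_c$. As $I$ decreases to $I_c$, the unstable eigenvalues thus tend to imaginary eigenvalues of $\cL_{I_c}$, and these are non-zero by Proposition~\ref{prop:branch}.
\end{proof}

\begin{rema}\label{rem:sharp}
If $a=0$, the value of $S$ at $I_c$ is bounded below independently of $\alpha$. Indeed, let $g$ be an eigenfunction for $i\omega_c$, and set $\varphi=K\ast(\vr\Pi g)$ and $u=g+\varphi$. Then $(i\omega_c+P)u=i\omega_c\varphi$. Pairing with $u$ and with $\cR u$ gives
\[
\gamma\|u_o\|^2\leq\omega_c\|\varphi\|\|u_e\|,\qquad\|u_e\|^2\leq\|u_o\|^2+\|\varphi\|\|u_e\|.
\]
Hence $\varphi\neq0$ and $\|\Pi g\|\leq(2+\omega_c/\gamma)\|\varphi\|$. We also have $\|\varphi\|\leq\|\widehat K\|_{L^\infty}\|\vr\|_{L^\infty}\|\Pi g\|$, and $\omega_c\lesssim\|\vr\|_{L^\infty}/\gamma$ by Lemma~\ref{lem:bound}. So $\|\vr\|_{L^\infty}\gtrsim\min(1,\gamma)$, while \eqref{eq:sup} gives $\|\vr\|_{L^\infty}\lesssim S+S^{3/4}$.
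\end{rema}

\subsection{Hopf bifurcation}
We need a finite-dimensional lemma. It is a form of the obstruction used in \cite{AY,Ize}, and we include a proof.

\begin{lem}\label{lem:top}
Let $\cN$ be a finite set of positive integers. Let the circle act on $\cV=\bigoplus_{n\in\cN}\CC^{r_n}$, by $e^{ins}$ on the $n$-th factor. Let $\mathbb S\subset\cV$ be a sphere centered at $0$, and let $\cB\subset\RR^2$ be a closed rectangle. Let $\Psi:\mathbb S\times\cB\to\cV$ be continuous and equivariant, and assume that
\[
|\Psi(\zeta,p)-\mathsf M(p)\zeta|<|\mathsf M(p)\zeta|\quad\text{on }\mathbb S\times\pa\cB,
\]
where $\mathsf M=\bigoplus\mathsf M_n$ and each $\mathsf M_n:\pa\cB\to GL_{r_n}(\CC)$ is continuous. Let $d_n$ be the winding number of $\det\mathsf M_n$. If $\sum_nd_n/n\neq0$, then $\Psi$ has a zero.
\end{lem}
\begin{proof}
Suppose that it has none. Interpolating linearly on a collar added to $\cB$, we may assume that $\Psi=\mathsf M(p)\zeta$ on the boundary. Glue a second disc to $\cB$ to form a sphere $S^2$, and let $\mathcal E_n\to S^2$ be the vector bundle with clutching function $\mathsf M_n$. The map $\Psi$ on $\cB$ and the map $(\zeta,p)\mapsto\zeta$ on the second disc define a nowhere vanishing equivariant map $\mathbb S\times S^2\to\bigoplus\mathcal E_n$ over $S^2$.

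Let $r=\sum r_n$. Compose with the map $S^{2r-1}\to\mathbb S$ which raises each coordinate of the $n$-th factor to the power $n$ and then normalizes. We obtain a nowhere vanishing section of the rank $r$ bundle $\bigoplus_n\mathcal O(n)\otimes\mathcal E_n$ over $\CC P^{r-1}\times S^2$. Let $\mathsf x$ and $\mathsf y$ be the standard generators of the cohomology of the two factors, so that $\mathsf x^r=\mathsf y^2=0$. Up to the orientation of $S^2$, the top Chern class of this bundle is
\[
\prod_n\big((n\mathsf x)^{r_n}+d_n\,\mathsf y\,(n\mathsf x)^{r_n-1}\big)=\Big(\prod_nn^{r_n}\Big)\Big(\sum_n\frac{d_n}n\Big)\mathsf x^{r-1}\mathsf y\neq0.
\]
This contradicts the existence of the section.
\end{proof}

\begin{prop}\label{prop:hopf}
There are $(\omega_j,I_j)\to(\omega_c,I_c)$ and real, non-constant, $2\pi/\omega_j$-periodic solutions $h_j\in\mathcal C(\RR,\cX_0)$ of \eqref{eq:duh} around $f^\infty_{I_j}$, such that $\sup_t\|h_j(t)\|_\cX\to0$.
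\end{prop}
\begin{proof}
Let $\TT=\RR/2\pi\ZZ$ and let $p=(\omega,I)$ be close to $p_c=(\omega_c,I_c)$. We look for solutions $h(\omega t)$ with $h\in\mathcal C(\TT,\cX_0)$ real. Its Fourier coefficients are denoted by $\widehat h_n$.

\noindent\emph{Step 1: Reduction to finite dimension.}\\
Define
\[
\mathcal G_\omega u(s)=\int_0^\infty G(\tau)u(s-\omega\tau)\,\dd\tau.
\]
The functions $G(\tau)|_{\cX_0}$ and $G(\tau)\pa_v$ take compact values and are norm continuous for $\tau>0$. They are integrable in $\tau$, by the decay of $G$ on $\cX_0$ and \eqref{eq:Gdv}. So $\mathcal G_\omega$ and $\mathcal G_\omega\pa_v$ are convolutions on $\TT$ with $L^1$ kernels whose values are compact operators, and these kernels depend continuously on $\omega$. Approximating the kernels by their Fej\'er means shows that both operators are compact.

Let $\cN$ be the finite set of $n\geq1$ such that $in\omega_c$ is an eigenvalue of $\cL_{I_c}$. Let $\pi_n(I)$ be the Riesz projection of $\cL_I$ for the eigenvalues issued from $in\omega_c$, and set
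\[
\boldsymbol\pi_Ih=\sum_{n\in\cN}2\Re\big(e^{ins}\pi_n(I)\widehat h_n\big).
\]
Choosing continuous bases, we identify the range of $\boldsymbol\pi_I$ with $\cV=\bigoplus_{n\in\cN}\CC^{r_n}$. Time translations then act as in Lemma~\ref{lem:top}. For $\zeta\in\cV$, consider the equation
\begin{equation}\label{eq:LS}
h=\mathcal G_\omega\Big(\pa_v\big[B_Ih+I(K'\ast\rho_h)h\big]-\boldsymbol\pi_Ih+\zeta\Big).
\end{equation}
Its linear part in $h$ is a compact perturbation of the identity, and is norm continuous in $p$. We claim that it is injective at $p_c$.

On the $n$-th mode, $\mathcal G_\omega$ acts as $(in\omega-\cL_0)^{-1}$. By \eqref{eq:energy}, the operator $\pa_v(in\omega-\cL_0)^{-1}\pa_v$ is bounded on $\cX$. So an element $h$ of the kernel has $\pa_v\widehat h_n\in\cX$, and therefore $\widehat h_n\in D(\cL_0)$. For $n\geq0$ it satisfies
\[
(in\omega_c-\cL_{I_c}+\pi_n(I_c))\widehat h_n=0,
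\]
with $\pi_n=0$ if $n\notin\cN$. Each of these operators is invertible; for $n=0$ this is Proposition~\ref{prop:branch}. The claim follows.

By the contraction principle, \eqref{eq:LS} has a unique small solution $h(\zeta,p)$ for $\zeta$ small and $p$ near $p_c$. It is continuous and equivariant, and $h=O(|\zeta|)$. Uniformly in $p$,
\[
\Psi(\zeta,p):=\zeta-\boldsymbol\pi_Ih(\zeta,p)=\mathsf M(p)\zeta+O(|\zeta|^2),
\]
where $\mathsf M=\bigoplus\mathsf M_n$ and
\[
\mathsf M_n(p)=(in\omega-\cL_I+1)^{-1}(in\omega-\cL_I)\quad\text{on the range of }\pi_n(I).
\]
If $\Psi(\zeta,p)=0$ with $\zeta\neq0$, then $h$ is not constant and $t\mapsto h(\omega t)$ solves \eqref{eq:duh}.

\noindent\emph{Step 2: Winding numbers.}\\
Let $\cB=[\omega_c-\eps,\omega_c+\eps]\times[I_c-\eps',I_c+\eps']$. Here $\eps$ is small, and $\eps'\leq\eps$ is so small that the eigenvalues issued from each $in\omega_c$ stay within $\eps/2$ of it. By Lemma~\ref{lem:cross}, we may also assume that there is no imaginary eigenvalue at $I_c\pm\eps'$. Then $\mathsf M_n$ is invertible on $\pa\cB$.

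Label the eigenvalues issued from $in\omega_c$ as continuous functions $\lambda(I)$. They all have negative real part at $I_c-\eps'$. The factor $in\omega-\lambda(I)$ winds once along $\pa\cB$ if $\Re\lambda(I_c+\eps')>0$, always in the same direction, and does not wind otherwise. The factors $in\omega-\lambda(I)+1$ do not wind. So the $d_n$ all have the same sign, and $d_1\neq0$ by Lemma~\ref{lem:cross}. Lemma~\ref{lem:top} gives a zero of $\Psi$ in $\mathbb S\times\cB$ for every small enough sphere $\mathbb S$. We conclude by letting $\eps$ and the radius of $\mathbb S$ tend to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:hopf}}\label{sec:proof2}
Part (i) follows from Proposition~\ref{prop:branch}, the definition of $I_c$, Lemma~\ref{lem:cross} and Proposition~\ref{prop:nonlin}. For (ii), set $f_j=f_{I_j}^\infty+h_j$, with $h_j$ given by Proposition~\ref{prop:hopf}. This is a non-stationary periodic mild solution of \eqref{eq:VFP} with mass $1$. Its force is bounded, and $f_j(0)$ is fixed by the propagator of the linear equation with this force over one period. By Lemma~\ref{lem:sign}, $f_j\geq0$. It is therefore smooth by \cite[Theorem 1.1]{CH}. \qed

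\section{Physical wakefields}\label{sec:wake}
We prove Corollary~\ref{cor:wake} by checking (K1)--(K4). The growth rates then follow from \eqref{eq:S}.

\subsection{Resonators}
The solution of \eqref{eq:res} is smooth on $[0,\infty)$ and decays exponentially with its derivatives, so (K1) holds with $J=1$. Moreover
\[
\widehat K(k)=\frac1{k_r^2-k^2+2ibk},\qquad\Re Z(k)=\frac{2bk^2}{(k_r^2-k^2)^2+4b^2k^2}.
\]
This gives (K2)--(K4) with $a=0$. These properties are preserved by finite positive combinations.

\subsection{The free space wakefield}
For $x>0$, formula \eqref{eq:Kfs} reads
\[
\Kfs(x)=\frac{\cosh\big(\frac53\sinh^{-1}x\big)}{x\sqrt{1+x^2}}-\frac1x.
\]
This function is smooth on $[0,\infty)$ and equals $\frac89x+O(x^3)$ near $0$. At infinity it equals $2^{2/3}x^{-1/3}-x^{-1}+O(x^{-7/3})$, and this expansion can be differentiated. So (K1) holds with $J=8/9$. The expansion also shows that $\Kfs-2^{2/3}x^{-1/3}\mathbf 1_{x>0}+x^{-1}\mathbf 1_{x>1}$ is integrable. Hence
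\[
\widehat{\Kfs}(k)=2^{2/3}\,\Gamma(2/3)\,(ik)^{-2/3}+O\big(\log(1/|k|)\big)\quad\text{as }k\to0.
\]
Since $\Re(ik)^{-2/3}=\frac12|k|^{-2/3}$, assumptions (K3) and (K4) hold with $a=2/3$.

It remains to check (K2). The function $H(u)=(\cosh(5u/3)-\cosh u)/\sinh u$ is odd and holomorphic for $|\Im u|<\pi$. For $k>0$, with improper integrals,
\[
\Re Z(k)=k\int_0^\infty\Kfs(x)\sin(kx)\,\dd x=\frac k2\Im\int_\RR H(u)e^{ik\sinh u}\,\dd u.
\]
We move the contour to $\RR+i\pi/2$. The vertical sides at $\Re u=\pm u_0$ contribute $O(e^{-u_0/3})$. On the new line, $\sinh(u+i\pi/2)=i\cosh u$ and $\Im H(u+i\pi/2)=\frac{\sqrt3}2\cosh(5u/3)/\cosh u$. Therefore
\[
\Re Z(k)=\frac{\sqrt3}2\,k\int_0^\infty\frac{\cosh(5u/3)}{\cosh u}\,e^{-k\cosh u}\,\dd u>0.
\]
This is the classical spectrum of synchrotron radiation (see \cite{MKG}). The proof of Corollary~\ref{cor:wake} is complete. \qed

\end{document}
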